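\documentclass[pra,amsmath,amssymb,a4paper,12pt]{revtex4}

\renewcommand{\d}{\mathrm{d}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\re}{\mathop{\mathrm{Re}}\nolimits}
\newcommand{\im}{\mathop{\mathrm{Im}}\nolimits}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{Convergent renormalized perturbation theory for sextic and higher anharmonic oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A renormalization of the frequency is constructed for which the logarithmic perturbation theory converges to the exact energy of every bound state in every confining even polynomial potential. For the degree $2p+2$, the error of the $N$th partial sum is proved to be $O(\exp(-cN^{2/(p+2)}))$, whatever the size and the signs of the lower couplings. For the sextic doubly anharmonic oscillator with non-negative couplings, a squared frequency quadratic in $\hbar$ is shown to suffice, with the error $O(\exp(-c\sqrt N))$.
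\end{abstract}

\maketitle

\section{Introduction}

Anharmonic oscillators have long served as the testing ground for methods of summing the divergent series of quantum mechanics and field theory. The quartic oscillator is well understood in this respect. Much less has been proved for higher anharmonicities, even for the doubly anharmonic potential
\begin{equation}
V(r)=\frac12\omega^2r^2+\lambda r^4+\mu r^6 .
\label{sextic}
\end{equation}
For a pure power anharmonicity the series is Borel summable \cite{GGS}, but the use of this fact calls for an analytic continuation of the Borel transform. Pad\'e approximants converge for the pure quartic and sextic oscillators \cite{LMSW}, while for higher powers the underlying moment problem is indeterminate \cite{GG}. Other convergent constructions change the unperturbed problem \cite{HS} or enclose it between walls \cite{Edery}. For Weniger's transformation, convergence rates have been derived for model series \cite{Borghi}.

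A widely used alternative is to expand about a trial frequency that depends on the order $N$ \cite{SZ,Caswell,Stevenson}. For the quartic oscillator, convergence of this procedure was proved by Duncan and Jones for the partition function \cite{DJ}, and by Guida, Konishi and Suzuki for the eigenvalues \cite{GKS1,GKS2}. The error bound of \cite{GKS2} is $\exp(-cN^{1/3})$ for the usual linear scheme and $\exp(-cN^{1/2})$ for the best of the mappings treated there. The double well is covered only at strong coupling, and difficulties in extending the proof to higher anharmonicities are pointed out. Faster rates for other mappings have been argued heuristically \cite{ZJ}, and interpolations with several parameters have been explored numerically \cite{KNP}.

For the spherical oscillator, Dobrovolska and Tutik \cite{DT} obtained recursion formulae which treat all states alike and accept any expansion of the squared frequency in powers of $\hbar$. They applied the linear, one-parameter expansion to the potential (\ref{sextic}) and found good numerical accuracy, but gave no proof of convergence. We know of no such proof for a frequency renormalization of the eigenvalues beyond the quartic case.

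Our aim is to find expansions of the frequency for which these formulae provably converge. For every state in every confining even polynomial potential of degree $2p+2$, multiple wells included, we obtain the error $O(\exp(-cN^{2/(p+2)}))$. In the quartic case this also raises the power of $N$ in the bound of \cite{GKS2} to $2/3$. We then show that for the potential (\ref{sextic}) with non-negative couplings it is enough to add one term to the scheme of \cite{DT}.

\section{The Method}

We begin with a particle of unit mass in the general potential
\begin{equation}
V(r)=\frac12\omega^2r^2+\sum_{i=1}^{p}v_ir^{2i+2},\qquad v_p>0,
\label{V}
\end{equation}
where $\omega^2,v_1,\dots,v_{p-1}$ are real numbers of any sign. Let $E(\hbar,w)$ be the eigenvalue with radial quantum number $n$ of the equation
\begin{equation}
-\frac{\hbar^2}{2}U''+\Big(\frac{\hbar^2L}{2r^2}+\frac12wr^2+\sum_{i=1}^pv_ir^{2i+2}\Big)U=EU,\qquad L=l(l+1),
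\label{Sch}
\end{equation}
with $U\sim r^{l+1}$ at the origin. The energy we seek is $E_{nl}=E(1,\omega^2)$. The values $l=-1$ and $l=0$ are both allowed, and give the even and odd levels in one dimension. The potential and the state are fixed throughout. The letters $M$ and $c$ denote positive constants which may depend on them and may change from line to line, but never depend on $N$ or on the renormalization parameters.

For $w>0$ the level has the formal expansion $\sum_{k\ge1}E_k(w)\hbar^k$. To renormalize it, one substitutes a function $w(\hbar)=\sum_kw_k\hbar^k$ with $w_0>0$ and $w(1)=\omega^2$, expands again, and truncates:
\begin{equation}
\sum_{k\ge1}E_k\big(w(\hbar)\big)\hbar^k=\sum_{k\ge1}\tilde E_k\hbar^k,\qquad S_N=\sum_{k=1}^N\tilde E_k .
\label{SN}
\end{equation}
Following \cite{DT}, we insert $\hbar U'/U=\sum_{k,i\ge0}C^k_i\hbar^kr^{1-2k+2i}$ into the Riccati equation and obtain
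\begin{gather}
(3-2k+2i)C^{k-1}_i+\sum_{j=0}^k\sum_{q=0}^iC^j_qC^{k-j}_{i-q}
=w_k\delta_{i,k}+2v_i\delta_{k,0}+L\delta_{k,2}\delta_{i,0}-2\tilde E_k\delta_{i,k-1},\nonumber\\
C^0_0=-\sqrt{w_0},\qquad C^k_{k-1}=(2n+l+1)\delta_{k,1}.
\label{rec}
\end{gather}
Here $C^{-1}_i=0$, and $v_i=0$ unless $1\le i\le p$. The first line determines $C^k_i$ for $i\ne k-1$ and $\tilde E_k$ for $i=k-1$. (The term with $L$ is misprinted in sign in \cite{DT}.) Our task is to choose $w(\hbar)$ so that $S_N\to E_{nl}$.

Let us first estimate the unrenormalized series. With $r^2=\hbar s^2/\sqrt w$, the operator in (\ref{Sch}) becomes $\hbar\sqrt w\,H$, where
\begin{equation}
H=H_0+\sum_{i=1}^ph^ig_is^{2i+2},\qquad h=\hbar\,w^{-(p+2)/2p},\qquad g_i=v_iw^{i/p-1}.
\end{equation}
The harmonic oscillator $H_0$ has normalized eigenfunctions $\phi_j$ and eigenvalues $2j+l+3/2$. Let $\sum e_kh^k$ and $\sum\psi_kh^k$ be the Rayleigh--Schr\"odinger series, with $e_0=2n+l+3/2$, $\psi_0=\phi_n$, and $\psi_k\perp\phi_n$ for $k\ge1$. They obey
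\begin{equation}
(H_0-e_0)\psi_k=-\sum_{i=1}^{\min(p,k)}g_is^{2i+2}\psi_{k-i}+\sum_{j=1}^ke_j\psi_{k-j}.
\label{RS}
\end{equation}

This series is the one generated by (\ref{rec}). Indeed, each $\psi_k$ equals $s^{l+1}e^{-s^2/2}$ times a polynomial in $s^2$. Hence the logarithmic derivative of $\sum\psi_kh^k$ has odd rational coefficients $f_k(s)$, with $f_0=-s+(2n+l+1)/s+\dots$ at infinity. For $k\ge1$, $f_k$ is the derivative of a rational function and has no term $1/s$, and the Riccati equation gives $f_k=O(s^{2k+1})$ by induction. Expanding at $s=\infty$ and returning to $r$, we get a solution of (\ref{rec}) for constant $w$. The substitution $w\to w(\hbar)$ preserves both the form of the expansion and the second line of (\ref{rec}). Since the solution of (\ref{rec}) is unique, the two series agree.

Let $w$ now be complex with $|w|\ge1$, so that $|g_i|\le|v_i|$. In the basis $\phi_j$ the operator $s^2$ is tridiagonal, with entries $O(j+1)$. Therefore $\psi_k$ involves only $j\le n+2k$, and $\|s^{2i+2}\psi_k\|\le MN^i\|H_0\psi_k\|$ for $k\le N$. By (\ref{RS}), the numbers $y_k=N^{-k}(|e_k|+\|H_0\psi_k\|)$ satisfy
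\[
y_k\le M\Big(\sum_{i=1}^{\min(p,k)}y_{k-i}+\sum_{j=1}^{k-1}y_jy_{k-j}\Big),\qquad 1\le k\le N .
\]
They are thus majorized by the Taylor coefficients of the solution of $Z=M[(x+\dots+x^p)(y_0+Z)+Z^2]$ with $Z(0)=0$, which is analytic at $x=0$. It follows that
\begin{equation}
|e_k|+\|H_0\psi_k\|\le(MN)^k,\qquad1\le k\le N .
\label{gev}
\end{equation}

For positive $w$ and $\hbar\le2$, put $\Psi=\sum_{k<N}\psi_kh^k$ and $\epsilon=\sum_{k<N}e_kh^k$. Then $\|\Psi\|\ge1$, and $(H-\epsilon)\Psi$ consists of at most $p^2+N^2$ terms of order $h^N$ or higher. If $Nh$ is small, each of them has norm at most $(MNh)^N$, so that $\|(H-\epsilon)\Psi\|\le e^{-N}$ and $|\epsilon-e_0|\le1/2$. The self-adjoint operator $H$ then has an eigenvalue within $e^{-N}$ of $\epsilon$.

For large $w$ this eigenvalue is the $n$th one, because the $j$th eigenvalue of $H$ tends to $2j+l+3/2$ as $w\to\infty$. The upper bound for this limit comes from the min-max principle with trial functions $\phi_0,\dots,\phi_j$, and the lower bound from $\sum v_ir^{2i+2}\ge-Mr^2$. Writing $\Pi_N(\hbar,w)=\sum_{k=1}^NE_k(w)\hbar^k=\hbar\sqrt w\sum_{k<N}e_kh^k$, we have proved the following.

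\medskip\noindent(A) {\it There is $A_0$ such that, for $|\hbar|\le2$ and $|w|\ge A_0N^{2p/(p+2)}$, one has $|\Pi_N|\le M|w|^{1/2}$. If in addition $\hbar$ and $w$ are positive, then $|E(\hbar,w)-\Pi_N|\le2\sqrt w\,e^{-N}$.}
\medskip

Next we continue the exact level to complex frequencies. Consider the operators
\begin{equation}
K(a,b)=\frac12\Big(-\frac{\d^2}{\d r^2}+\frac L{r^2}+ar^2+r^2P(r^2)\Big),\qquad P(z)=2\sum_{i=1}^pb_iz^i,
\end{equation}
with complex $a$, $b_i$ and $\re b_p>0$. Defined by their quadratic forms, they make up a holomorphic family of type (B) with compact resolvent \cite[Ch.~VII]{Kato}. Hence the total algebraic multiplicity of the eigenvalues inside a circle stays constant while no eigenvalue meets the circle, and a simple eigenvalue is locally holomorphic. (``Simple'' will always mean algebraically simple.) For real parameters all eigenvalues are simple, so a continuous branch keeps its number $n$. We denote the $n$th one by $\cE(a,b)$. Dilations of $r$ give, for real parameters and any real $\gamma$,
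\begin{equation}
E(\hbar,w)=\hbar^{2-\gamma}\cE(a,b),\qquad a=w\hbar^{2\gamma-2},\qquad b_i=v_i\hbar^{\gamma(i+2)-2}.
\label{scal}
\end{equation}

Fix $B\ge1$, put $a=\alpha^2$, and suppose that
\begin{equation}
\re\alpha\ge1,\qquad|b_i|\le B,\qquad\re b_p>0,\qquad\re\frac{P(z)}{\alpha}\ge0\quad\text{for }z\ge B .
\label{hyp}
\end{equation}
We shall show that for large $|\alpha|$ no eigenvalue $\cE$ lies on the circle $|\cE-\alpha e_0|=|\alpha|$. Note that $\arg\alpha$ may come arbitrarily close to $\pm\pi/2$. This goes beyond the fixed sectors of the classical theory \cite{Simon}, and it is what allows the rate announced above.

With $z=r^2$, $x=\alpha z$ and $\nu=\cE/2\alpha$, the function $Y=z^{1/4}U$ satisfies
\begin{equation}
Y_{xx}=\Big(\frac14+q(x)\Big)Y,\qquad q=-\frac\nu x+\frac\beta{x^2}+\frac{P(x/\alpha)}{4\alpha^2},\qquad\beta=\frac{4L-3}{16},
\label{Whit}
\end{equation}
and the circle becomes $|\nu-e_0/2|=1/2$. Along any path $x(t)$ with $\re x(t)=t>0$ we have the identity
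\begin{equation}
\frac{\d}{\d t}\re\big(\bar YY_x\big)=|Y_x|^2+\Big(\frac14+\re\big(\dot xq\big)\Big)|Y|^2 .
\label{mono}
\end{equation}
It is therefore enough to find a path on which $\re(\bar YY_x)$ starts positive and $\re(\dot xq)\ge-1/4$.

For $P=0$ the regular solution is $x^{l/2+3/4}e^{-x/2}\,{}_1F_1(l/2+3/4-\nu;\,l+3/2;\,x)$. On the circle its first parameter is never an integer, so $Y_x/Y\to1/2$ as $x\to+\infty$, uniformly in $\nu$. Fix $X\ge B$ so large that on the circle $\re(\bar YY_x)>0$ at $x=X$ and $3(|\nu|+|\beta|)/X\le1/8$. The last term of $q$ tends to zero uniformly on $|x|\le X$ as $|\alpha|\to\infty$. Hence $\re(\bar YY_x)>0$ at $x=X$ also for the regular solution of the full equation, if $|\alpha|$ is large.

Put $z_1=2X\ln|\alpha|$ and $\alpha z_1=t_1+\i u_1$. Since $t_1\ge z_1$ and $|u_1|\le|\alpha|z_1$, we have $e^{t_1/X}-e\ge e|u_1|$ for large $|\alpha|$. We join $X$ to $\alpha z_1$ by the path
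\[
x(t)=t+\i u_1\,\frac{e^{t/X}-e}{e^{t_1/X}-e},\qquad X\le t\le t_1 .
\]
On it $X\le|x|\le|\alpha|z_1$ and $|\dot x|\le1+(|\im x|+1)/X\le3|x|/X$. Thus, for large $|\alpha|$,
\[
|\dot xq|\le\frac3X\Big(|\nu|+|\beta|+\frac{z_1}{4|\alpha|}\max_{|z|\le z_1}|P(z)|\Big)\le\frac18+O\Big(\frac{\ln^{p+1}|\alpha|}{|\alpha|}\Big)\le\frac14 .
\]
The path is continued along the ray $x=\alpha z$, $z\ge z_1$, where $\dot x=\alpha/\re\alpha$. There (\ref{hyp}) gives
\[
\re(\dot xq)=\frac1{\re\alpha}\re\Big(-\frac\nu z+\frac\beta{\alpha z^2}+\frac{P(z)}{4\alpha}\Big)\ge-\frac{|\nu|+|\beta|}{z_1}\ge-\frac14 .
\]
By (\ref{mono}), $\re(\bar YY_x)$ exceeds a positive constant on the whole ray. For an eigenfunction, however, $\alpha\bar YY_x=\bar UU'/2+|U|^2/4r$ is integrable over $r\ge1$. So there is no eigenvalue on the circle once $|\alpha|\ge R$, where $R$ depends only on $B$, $n$, $l$ and $p$.

It remains to count the eigenvalues inside the circle. For fixed $\alpha$, the set of $b$ allowed by (\ref{hyp}) is convex and contains $(0,\dots,0,1)$. We first move $b$ to this point, and then move $\alpha$ to large real values within $\re\alpha\ge1$, $|\alpha|\ge R$. The harmonic limit found above leaves exactly one eigenvalue inside. If $\alpha$ and $b$ are real, they can be kept real during this deformation. We arrive at the second statement.

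\medskip\noindent(B) {\it Under the conditions (\ref{hyp}) and $|\alpha|\ge R$, the closed disc $|\cE-\alpha e_0|\le|\alpha|$ contains exactly one eigenvalue of $K(\alpha^2,b)$. It is simple, lies in the interior, and for real parameters is the $n$th level.}
\medskip

From now on we take $B\ge2\max|v_i|$ so large that $\sum v_iz^i\ge0$ for $z\ge B$, and we take $R^2\ge|\omega^2|+9$.

Bounded frequencies have to be handled separately. Let $\cS$ be either the half-line $[\omega^2,\infty)$ or the half-plane $\re a\ge0$. Assume that $\cE(a,v)$ extends from real $a$ to a continuous simple eigenvalue on $\cS$; for the half-line this is automatic. By compactness it extends holomorphically to a $\delta$-neighbourhood $\cU$ of the convex set $\{(a,v):a\in\cS,\ |a|\le R^2+1\}$.

At the points of this set with $|a|\ge R^2$, statement (B) applies with $\alpha=\sqrt a$. These points form a connected set which contains real $a$, so our branch lies inside the disc of (B) at all of them. If $\delta$ is small, the same is true at all points of $\cU$ with $|a|\ge R^2$. The two continuations therefore agree where both are defined, and we obtain:

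\medskip\noindent(C) {\it Let $a$ and $b$ depend holomorphically on $\hbar$ in a neighbourhood of a closed region. Suppose that in the region (\ref{hyp}) holds whenever $|a|\ge R^2$, and $(a,b)\in\cU$ whenever $|a|\le R^2+1$. Then $\cE(a,b)$ is continuous in the region and holomorphic inside it. It is the $n$th level when $(a,b)$ is real, and $|\cE|\le M(1+|a|^{1/2})$.}
\medskip

Now we turn to the partial sums. As in \cite{GKS2}, the remainder is written as a Cauchy integral. Here, however, the exact level is used only near $\hbar=1$, and it is replaced by $\Pi_N$ elsewhere. Let $d\le1/3$ be a small numerical constant, which is fixed by the elementary requirements met below. For $1<\rho\le e^{d/10}$ put
\[
\zeta=\ln(\rho/\hbar),\qquad D(t)=\{\hbar:\ \re\zeta\ge0,\ |\zeta|\le t\}.
\]
Thus $D(t)$ is a part of the disc $|\hbar|\le\rho$ adjoining its boundary, and it contains $\hbar=1$ when $t\ge d/5$. We impose two conditions, with a large number $\Lambda$.

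(i) The function $w(\hbar)$ is holomorphic for $|\hbar|\le\rho$ and real on the real axis, with $w(0)>0$ and $w(1)=\omega^2$. In the disc outside $D(d/5)$ it obeys $c\Lambda\le|w|\le M\Lambda$.

(ii) The function $E(\hbar,w(\hbar))$ extends from real $\hbar$ to a function $F$ which is continuous on $D(5d)$, holomorphic inside it, and obeys $|F|\le M\sqrt\Lambda$.

Suppose that $\Lambda/N^{2p/(p+2)}$ is large enough for (A) to apply outside $D(d/5)$. This part of the disc is simply connected, so $\Pi(\hbar)=\Pi_N(\hbar,w(\hbar))$ is holomorphic there, and $|\Pi|\le M\sqrt\Lambda$. Its Taylor coefficients up to order $N$ are the $\tilde E_k$.

Both $F$ and $\Pi$ are defined on the half-annulus $\re\zeta\ge0$, $|\ln(|\zeta|/d)|\le\pi/2$, since $e^{\pi/2}<5$. There $|F-\Pi|\le M\sqrt\Lambda$. On the real segment of the half-annulus $w$ is positive, and (A) gives $|F-\Pi|\le M\sqrt\Lambda\,e^{-N}$. The function
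\[
u(\zeta)=\cos\Big(\ln\frac{|\zeta|}d\Big)\,\frac{\sinh(\pi/2-|\arg\zeta|)}{\sinh(\pi/2)}
\]
is harmonic in each of the two quarter-annuli. It is at most $1$ on the real segment and vanishes on the other sides. By the maximum principle, $|F-\Pi|\le M\sqrt\Lambda\,e^{-Nu}$. On the arc $|\zeta|=d$ we have $u\ge\frac13\cos(\arg\zeta)\ge\re\zeta$, while $|\hbar|=\rho e^{-\re\zeta}$. Hence
\begin{equation}
|F-\Pi|\,|\hbar|^{-N}\le M\sqrt\Lambda\,\rho^{-N}\qquad\text{for }|\zeta|=d .
\label{arc}
\end{equation}

This arc cuts the disc into $D(d)$, which contains $\hbar=1$, and the rest $D'$, which contains $\hbar=0$. The residue theorem gives
\[
S_N-E_{nl}=\frac1{2\pi\i}\oint_{\partial D'}\frac{\Pi\,\d\hbar}{\hbar^{N+1}(1-\hbar)}+\frac1{2\pi\i}\oint_{\partial D(d)}\frac{F\,\d\hbar}{\hbar^{N+1}(1-\hbar)} .
\]
On the common arc the two integrals combine into that of $\Pi-F$, to which (\ref{arc}) applies. The rest of the contour lies on $|\hbar|=\rho$. We conclude:

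\medskip\noindent(D) {\it If (i) and (ii) hold and $\Lambda/N^{2p/(p+2)}$ is large enough, then}
\begin{equation}
|S_N-E_{nl}|\le\frac{M\sqrt\Lambda}{\rho-1}\,\rho^{-N}.
\label{rem}
\end{equation}

The last step is to exhibit a frequency which meets these conditions. We take
\begin{equation}
w(\hbar)=\omega^2+(\sigma+\xi)^2+\frac1\sigma\ln(\xi+\tau),\qquad\xi=\Omega\,\frac{1-\hbar}{2-\hbar},\qquad\tau=e^{-\sigma^3},
\label{gen}
\end{equation}
with $\Omega\ge\sigma$, and put $\Lambda=\Omega^2$, $\rho=1+\tau/4\Omega$. Clearly $w(1)=\omega^2$. The square keeps large frequencies in the region of (B). The logarithm leads $w$ down to its physical value along a thin strip about the real axis, and so avoids the level crossings \cite{BW}. Below, $o(1)$ refers to $\sigma\to\infty$ and is uniform in $\Omega$ and $\hbar$.

For $|\hbar|\le\rho$ we have $\re\xi\ge-\Omega(\rho-1)/(2-\rho)\ge-\tau/2$, so $w$ is holomorphic. If $|\xi|\ge\sigma^{-2}$, then $\sigma^{-2}/2\le|\xi+\tau|\le|\sigma+\xi|$, whence $|w-(\sigma+\xi)^2|\le M+\ln|\sigma+\xi|$. One of the roots of $w$ is therefore
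\begin{equation}
\sqrt w=\sigma+\xi+o(1).
\label{root}
\end{equation}
Outside $D(d/5)$ we have $c\Omega\le|\xi|\le M\Omega$, and (i) follows.

To verify (ii), we use (\ref{scal}) with $\gamma=0$, and (C) with the half-line. Here $\alpha=\sqrt w/\hbar$, $b=v/\hbar^2$ and $P(z)/\alpha=2\sum v_iz^i/(\hbar\sqrt w)$. For small $d$, the conditions (\ref{hyp}) thus follow on $D(5d)$ from the two inequalities
\begin{equation}
\re\big(\sqrt w\,\hbar^{\pm1}\big)\ge1 .
\label{two}
\end{equation}

Consider first $|\xi|\ge\sigma^{-2}$. Put $\hbar=e^{-t}$, so that $|t|\le6d$ and $\re t\ge-\ln\rho$. The functions $\xi\hbar^{\pm1}/\Omega=t-(\frac32\pm1)t^2+O(t^3)$ have real Taylor coefficients. For small $d$, their real parts are non-negative at imaginary $t$, and the real parts of their derivatives lie between $0$ and $2$. Hence $\re(\xi\hbar^{\pm1})\ge-2\Omega\ln\rho\ge-\tau/2$. As $\re\hbar^{\pm1}\ge1/2$, equation (\ref{root}) gives (\ref{two}) for large $\sigma$, and also $|a|>R^2+1$.

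If instead $|\xi|\le\sigma^{-2}$, then $\hbar=1+o(1)$ and $\tau/2\le|\xi+\tau|\le1$. So $w$ lies within $O(1/\sigma)$ of the segment $[\omega^2,\omega^2+\sigma^2]$. When $|a|\ge R^2$, the number $w$ is close to the positive axis and $|w|\ge8$, so that (\ref{two}) holds. When $|a|\le R^2+1$, we have $(a,b)\in\cU$ for large $\sigma$.

Statement (C) now yields (ii), and (\ref{rem}) becomes the main result.

\medskip\noindent(E) {\it For every potential (\ref{V}) and every state $(n,l)$ there are constants $A$ and $M$ with the following property. If $A\le\sigma\le\Omega$ and $\Omega\ge AN^{p/(p+2)}$, the renormalization (\ref{gen}) gives
\begin{equation}
|S_N-E_{nl}|\le\frac{M\Omega^2}{\tau}\exp\Big(-\frac{\tau N}{8\Omega}\Big).
\end{equation}
In particular, for $\sigma=A$ and $\Omega=AN^{p/(p+2)}$,}
\begin{equation}
|S_N-E_{nl}|\le M\exp\big(-cN^{2/(p+2)}\big).
\end{equation}

No knowledge of $A$ is needed for convergence. The rule $\sigma=(\ln N)^{1/4}$, $\Omega=N^{p/(p+2)}\ln N$ meets the conditions of (E) for all large $N$. It serves all states and all potentials of the given degree, with an error at most $\exp(-N^{2/(p+2)-o(1)})$ as $N\to\infty$.

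\section{Renormalized corrections for the doubly anharmonic oscillator}

We now return to the potential (\ref{sextic}) with $\omega^2,\lambda,\mu\ge0$. We have $p=2$ if $\mu>0$, and we also allow the quartic case $\mu=0$, $\lambda>0$, where $p=1$. The value $\omega=0$ corresponds to infinite coupling. For these potentials the logarithm in (\ref{gen}) can be dropped, because the level stays simple in the whole half-plane $\re a\ge0$. We prove this by counting complex zeros, a method introduced by Loeffel and Martin for the one-dimensional oscillator \cite{LM}.

Let $\cE$ be any eigenvalue of $K(a,v)$ with $\re a\ge0$. The function $Y=z^{1/4}U$ obeys
\[
Y_{zz}=QY,\qquad Q=\frac{a+2\lambda z+2\mu z^2}4-\frac{\cE}{2z}+\frac\beta{z^2}.
\]
The Liouville--Green approximation \cite[Ch.~6]{Olver}, applied along horizontal rays, on which $\re\sqrt Q>0$, gives
\begin{equation}
zY_z/Y=-\sqrt{v_p/2}\;z^{1+p/2}\,\big(1+o(1)\big),\qquad z\to\infty,\quad|\arg z|\le\pi/4,
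\label{LG}
\end{equation}
uniformly for bounded $a$ and $\cE$. On a ray $z=te^{\i\varphi}$ with $-\pi/4\le\varphi<0$, the current $J(t)=\im(\bar Y\,\d Y/\d t)$ tends to zero as $t\to0$ and is positive for large $t$ by (\ref{LG}). It satisfies
\[
4tJ'=G(t)|Y|^2,\qquad G(t)=\im\big(-2\cE e^{\i\varphi}+ate^{2\i\varphi}+2\lambda t^2e^{3\i\varphi}+2\mu t^3e^{4\i\varphi}\big).
\]
The function $G$ is non-increasing if $\varphi=-\pi/4$, and also for every such $\varphi$ if $a$ is real. In these cases $J>0$ on the whole ray. Indeed, $J(t_0)\le0$ would force $G(t_0)\le0$, and hence $J\le0$ for all $t\ge t_0$. Thus $Y$ has no zero on the ray. The rays with $\varphi>0$ are treated by complex conjugation.

It follows that the number of zeros of $Y$ in the sector $|\arg z|<\pi/4$ is finite and is a locally constant function of the pair $(a,\cE)$. The zeros can neither cross the sides of the sector nor approach its vertex, and by (\ref{LG}) they cannot escape to infinity. For real $a$ they are all real, so by Sturm's theorem their number is the radial quantum number.

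Moreover, the eigenvalues with exactly $n$ zeros remain bounded when $a$ does. For a normalized eigenfunction we have $\re\cE\ge v_p\langle r^2\rangle^{p+1}$ and $|\im\cE|\le|a|\langle r^2\rangle/2$. Hence $\cE\to\infty$ implies $\arg\cE\to0$. The suitably normalized function $U(s/\sqrt{2\cE})$ then converges locally uniformly to $\sqrt s\,J_{l+1/2}(s)$, where $J_{l+1/2}$ is the Bessel function. By Hurwitz's theorem the number of zeros in the sector tends to infinity.

Consequently, the total algebraic multiplicity of the eigenvalues with $n$ zeros is locally constant in the half-plane. On the real axis it equals one, and we obtain:

\medskip\noindent(F) {\it For $\lambda,\mu\ge0$, not both zero, every level extends to a continuous simple eigenvalue on the half-plane $\re a\ge0$.}
\medskip

This permits us to use (C) with the half-plane, and to take
\begin{equation}
w(\hbar)=\omega^2+\Lambda_1(1-\hbar)+\Lambda_2(1-\hbar)^2,\qquad\Lambda_1>0,\quad\Lambda_2\ge0 .
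\label{quad}
\end{equation}
In the recursion (\ref{rec}) this means $w_0=\omega^2+\Lambda_1+\Lambda_2$, $w_1=-\Lambda_1-2\Lambda_2$ and $w_2=\Lambda_2$. The scheme used in \cite{DT} is the case $\Lambda_2=0$.

Put $\Lambda=\Lambda_1+\Lambda_2$ and assume that $\Lambda_1^2\ge A\Lambda$, which implies $\Lambda_1\ge A$. Let $\rho=e^{\eta/\Lambda_1}$. The constant $\eta\le1/8$ is chosen small compared with the width $\delta$ of $\cU$, and then $A\ge32$ is chosen large.

For $|\hbar|\le\rho$ we have $\re[\Lambda_1+\Lambda_2(1-\hbar)]\ge\Lambda_1/2$, so that
\begin{equation}
|w-\omega^2|\ge\tfrac12\Lambda_1|1-\hbar| .
\label{low}
\end{equation}
Outside $D(d/5)$ we also have $\re(1-\hbar)\ge\frac12(|1-\hbar|^2+1-\rho^2)\ge c$. Hence $|w-\omega^2|\ge c\Lambda$ there, and (i) holds.

To verify (ii), we use (\ref{scal}) with $\gamma=1/2$, so that $a=w/\hbar$, $b_1=\lambda\hbar^{-1/2}$ and $b_2=\mu$. On $D(5d)$ write $\hbar=e^{-s-\i\theta}$, where $s\ge-\eta/\Lambda_1$ and $|\theta|\le5d$. Then
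\[
a=(\omega^2+\Lambda_1)e^{s+\i\theta}-\Lambda_1+2\Lambda_2\big[\cosh(s+\i\theta)-1\big].
\]
Its imaginary part is $\sin\theta\,[(\omega^2+\Lambda_1)e^s+2\Lambda_2\sinh s]$, and the bracket is at least $\Lambda_1(1-5\eta/A)$. So $\im a$ has the sign of $\theta$, and $|\im a|\ge\Lambda_1|\theta|/2$. For the real part we get
\begin{equation}
\re a\ge\Lambda_1(e^s\cos\theta-1)+2\Lambda_2(\cos\theta-1)\ge-\eta-\Lambda\theta^2\ge-\eta-\frac4A(\im a)^2 .
\label{par}
\end{equation}

If $|a|\le R^2+1$, then (\ref{low}) and (\ref{par}) give $|1-\hbar|\le M/A$ and $\re a\ge-\eta-M/A$. Hence $(a,b)\in\cU$.

If $|a|\ge R^2\ge9$, then $\re a\ge1-(\im a)^2/4$. For $|\im a|\ge3$ this follows directly from (\ref{par}), and otherwise (\ref{par}) forces $\re a\ge8$. The inequality says that the principal root $\alpha=\sqrt a$ has $\re\alpha\ge1$. Since $\arg a$ has the sign of $\theta$, the argument $(\arg a-\theta)/2$ of $\alpha\hbar^{1/2}$ also lies in $(-\pi/2,\pi/2)$. Both terms of
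\[
\frac{P(z)}\alpha=\frac{2\lambda z}{\alpha\hbar^{1/2}}+\frac{2\mu z^2}\alpha
\]
thus have non-negative real parts for $z>0$, and (\ref{hyp}) holds. Statements (C) and (D) now give the result for the potential (\ref{sextic}).

\medskip\noindent(G) {\it Let $\omega^2,\lambda,\mu\ge0$, with $\lambda+\mu>0$. For every state there are positive constants $A$, $M$ and $\eta$ such that, if $\Lambda\ge AN^{2p/(p+2)}$ and $\Lambda_1^2\ge A\Lambda$, the renormalization (\ref{quad}) gives
\begin{equation}
|S_N-E_{nl}|\le M\Lambda_1\sqrt\Lambda\,\exp(-\eta N/\Lambda_1).
\label{final}
\end{equation}
For $\mu>0$, the choice $\Lambda=AN$, $\Lambda_1=A\sqrt N$ yields the error $O(\exp(-c\sqrt N))$. For $\mu=0$, the choice $\Lambda=AN^{2/3}$, $\Lambda_1=AN^{1/3}$ yields the error $O(\exp(-cN^{2/3}))$.}
\medskip

For $\mu>0$, the rule $\Lambda=N\ln N$, $\Lambda_1=\sqrt N\ln N$ contains no unknown constant. It converges for all states and all non-negative couplings, with the error $O(\exp(-c\sqrt N/\ln N))$.

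The bound (\ref{final}) can be compared with the known result for the linear scheme. For $\mu=0$ and $\Lambda_2=0$, the choice $\Lambda_1=AN^{2/3}$ reproduces the scaling of the trial frequency and the rate $\exp(-cN^{1/3})$ of \cite{GKS1,GKS2}. For $\mu>0$ and $\Lambda_2=0$ we need $\Lambda_1\ge AN$, and the bound no longer decreases.

The linear scheme indeed misses the eigenvalue in this regime. Let $\mu>0$, $\Lambda_2=0$ and $\Lambda_1=N/T$ with fixed $T$. We have $E_k(w)=\sum_{j=0}^{k-1}e_{kj}w^{-s}$, where $s=k-3/2+j/2$. The estimate (\ref{gev}) and Cauchy's inequality on $|w|=1$ give $|e_{kj}|\le(Mk)^k$. In $S_N$ the power $w^{-s}$ is replaced by
\[
w_0^{-s}\sum_{m=0}^{N-k}\frac{(s)_m}{m!}\Big(\frac{\Lambda_1}{w_0}\Big)^m .
\]
For $k\ge2$ this is at most $w_0^{-s}(s+1)_{N-k}/(N-k)!\le(2T)^s/\Gamma(s+1)$. These bounds, multiplied by $|e_{kj}|$, are summable when $T$ is small. We may thus pass to the limit term by term, and the sums over $m$ become integrals:
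\[
\lim_{N\to\infty}S_N=e_0\Big(\omega+\frac1{2\sqrt\pi}\int_T^\infty\frac{e^{-\omega^2t}}{t^{3/2}}\,\d t\Big)+\sum_{k\ge2}\sum_j\frac{e_{kj}}{\Gamma(s)}\int_0^Tt^{s-1}e^{-\omega^2t}\,\d t .
\]
Related large-order limits of the linear scheme appear in \cite{BGN,Yamada}. This one is analytic in $T$ on some interval $0<T\le T_0$ and behaves like $e_0/\sqrt{\pi T}$ as $T\to0$. Hence it differs from $E_{nl}$ for all but finitely many $T$ in that interval. The argument does not cover larger $T$, and it does not decide the convergence of the minimal sensitivity prescription used in \cite{DT}.

To sum up, the recursion formulae of the logarithmic perturbation theory have been turned into a provably convergent procedure for every bound state in a confining even polynomial potential. Only the frequency is renormalized, and the $N$th approximation needs only $N$ orders of the recursion. The error decreases as $\exp(-cN^{2/(p+2)})$, at strong coupling and for multiple wells alike.

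For the sextic doubly anharmonic oscillator with non-negative couplings, the same rate is reached by adding one term, quadratic in $\hbar$, to the one-parameter scheme. The constants in our bounds depend on the state and the potential and have not been evaluated. The general choice (\ref{gen}) is made for ease of proof and its constant $c$ may be very small, so the polynomial choice (\ref{quad}) is the natural one for calculations.

\end{document}
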